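\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\ped}{{\sc Perfect Edge Domination}}
\newcommand{\wped}{{\sc Weighted Perfect Edge Domination}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}

\newtheorem{observation}[theorem]{Observation}
\newtheorem{nclaim}{Claim}
\counterwithin{nclaim}{theorem}
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\enspace}{\hfill$\vartriangleleft$\par\medskip}

\begin{document}

\title{Finding Perfect Edge Dominating Sets in $H$-Free Graphs and Finitely Defined Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Finding Perfect Edge Dominating Sets}
\institute{}
\maketitle

\begin{abstract}
The \ped{} problem asks for a smallest set $D$ of edges of a graph such that every edge outside $D$ is adjacent to exactly one edge of~$D$. On $H$-free graphs it is known to be \NP-complete unless $H$ is a linear forest, but polynomial-time algorithms for $P_r$-free graphs were only known for $r\leq 6$. We prove that the problem is polynomial-time solvable for every linear forest~$H$, which completes the dichotomy for $H$-free graphs. For the weighted problem we classify every class defined by finitely many forbidden induced subgraphs. It is polynomial-time solvable if a forest of paths and subdivided claws and the line graph of such a forest are both forbidden, and \NP-complete otherwise. Our algorithm builds on the colour-processing method that Lucke, Momeni, Paulusma and Smith used for {\sc $d$-Cut}.
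\keywords{perfect edge domination \and $H$-free graph \and $P_r$-free graph \and colour-processing \and dichotomy}
\end{abstract}

\section{Introduction}\label{s-intro}

We study a domination problem on the edges of a graph $G=(V,E)$. Two distinct edges are {\it adjacent} if they share an end-vertex. A set $D\subseteq E$ is an {\it efficient edge dominating set} if every edge of $G$ is equal or adjacent to exactly one edge of~$D$. Many graphs have no such set, and recognizing those that do is \NP-complete~\cite{GSSH93}.

\medskip
\noindent
{\bf Our Focus.}
A set $D\subseteq E$ is a {\it perfect edge dominating set}, or {\it PED-set}, if every edge of $E\setminus D$ is adjacent to exactly one edge of~$D$. Nothing is required of the edges in $D$. In particular $E$ is a PED-set, so the question is how small a PED-set can be. Given a graph and an integer~$b$, the \ped{} problem asks for a PED-set with at most $b$ edges. In \wped{} the edges have integer weights, possibly negative, and we ask for a PED-set of total weight at most~$b$. Lu, Ko and Tang~\cite{LKT02} proved that \ped{} is \NP-complete, even for bipartite graphs.

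\medskip
\noindent
{\bf Our Goal.}
A graph is {\it $H$-free} if none of its induced subgraphs is isomorphic to~$H$, and {\it ${\cal H}$-free} if it is $H$-free for every $H$ in the set~${\cal H}$. We address the following question:

\medskip
\noindent
{\it Which forbidden induced subgraphs make it possible to find an optimal PED-set in polynomial time?}

\medskip
\noindent
{\bf Existing Results.}
The weighted problem is linear-time solvable for chordal graphs and generalized series-parallel graphs~\cite{LKT02}. Lin, Lozin, Moyano and Szwarcfiter~\cite{LLMS18} proved that \ped{} is \NP-complete for claw-free graphs of maximum degree~$3$, and for graphs of maximum degree~$3$ and arbitrarily large girth. The first result separates the problem from efficient edge domination, which is polynomial-time solvable for claw-free graphs~\cite{CKL11}.

A {\it linear forest} is a disjoint union of paths, and $P_r$ is the $r$-vertex path. The two hardness results cover $H$-free graphs for every $H$ that is not a linear forest. This gives a dichotomy for graphs of bounded degree~\cite{LLMS18}, as connected $P_r$-free graphs of bounded degree have bounded size. Without a degree bound, Lin et al.~\cite{LLMS18} solved the problem for $P_5$-free graphs, and Grippo, Lin and Vera~\cite{GLV25} solved it for $P_6$-free graphs. Both algorithms allow weights. In summary:

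\begin{theorem}[\cite{GLV25,LLMS18}]\label{t-known}
Let $H$ be a graph. On $H$-free graphs, \ped{} is
\begin{itemize}
\item polynomial-time solvable if $H$ is an induced subgraph of $P_6$;
\item \NP-complete if $H$ is not a linear forest.
\end{itemize}
\end{theorem}

\noindent
To our knowledge, the complexity for $P_r$-free graphs was open for every $r\geq 7$.

\medskip
\noindent
{\bf Our Results.}
We settle all cases that Theorem~\ref{t-known} leaves open.

\begin{theorem}\label{t-one}
Let $H$ be a graph. On $H$-free graphs, \ped{} is polynomial-time solvable if $H$ is a linear forest and \NP-complete otherwise.
\end{theorem}

\noindent
Our algorithm also handles weights, and classes with arbitrarily long induced paths. For $t\geq 1$, let $S_t$ consist of three paths with $t$ edges each that share one end-vertex, the {\it centre}. Let $T_t$ consist of a triangle with a pendant path of $t$ edges at each of its vertices, so $T_t$ is the line graph of $S_{t+1}$. We write $sH$ for the disjoint union of $s$ copies of~$H$. Let ${\cal S}$ be the class of all induced subgraphs of the graphs $sS_t$, and let ${\cal T}$ be the class of all induced subgraphs of the graphs $sT_t$, where $s,t\geq 1$.

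\begin{theorem}\label{t-finite}
Let ${\cal H}$ be a finite set of graphs. On ${\cal H}$-free graphs, \wped{} is polynomial-time solvable if ${\cal H}\cap{\cal S}\neq\emptyset$ and ${\cal H}\cap{\cal T}\neq\emptyset$, and \NP-complete otherwise.
\end{theorem}

\noindent
Every linear forest lies in ${\cal S}\cap{\cal T}$. Hence Theorem~\ref{t-one} follows from Theorems~\ref{t-known} and~\ref{t-finite}.

Our starting point is the method that Lucke, Momeni, Paulusma and Smith~\cite{LMPS24} used for {\sc $d$-Cut}. They guess the colours around a few vertices and then {\it colour-process}, that is, they apply threshold rules until nothing changes. Afterwards an uncoloured vertex has few coloured neighbours, and this bounds the number of rounds of guessing by a constant.

A PED-set corresponds to a colouring with white, yellow and black, in which each yellow vertex has a partner~\cite{LLMS18}. The argument with rounds carries over to the black vertices. It fails for the yellow vertices, whose partners can remain undetermined however many of their neighbours are known to be white. We overcome this with $\eps$-nets, and prove that a constant number of guesses, once colour-processed, colours a balanced separator. Colour-processing also makes the guesses on the far side of such a separator redundant. We can therefore forget them, and only polynomially many subproblems arise.

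Several other ingredients have precedents. The minimax theorem was combined with $\eps$-nets in, for example,~\cite{ABKKW06,BLT14}. Building subdivided claws from highly connected vertices is an idea of Lozin and Razgon~\cite{LR22}, which Abrishami et al.~\cite{ACDPR} used for independent sets in graphs with no large biclique as a subgraph. Chudnovsky and Rz\k{a}\.zewski~\cite{CR26}, using machinery of Hajebi and Spirkl, handle forbidden induced bicliques by deleting sets of bounded independence number. Our graphs may contain arbitrarily large induced bicliques, and colour-processed sets take the place of these deleted sets. Halving a boundary at each step is the technique of Robertson and Seymour~\cite{RS95}.

Section~\ref{s-prelim} sets up the colourings and our tools. Sections~\ref{s-poly} and~\ref{s-np} prove the two parts of Theorem~\ref{t-finite}, and Section~\ref{s-con} lists open problems.

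\section{Preliminaries}\label{s-prelim}

All graphs are finite and simple. Let $G=(V,E)$ be a graph and $X\subseteq V$. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=N(X)\cup X$. The subgraph induced by $X$ is $G[X]$, and $G-X=G[V\setminus X]$. We call $X$ {\it connected} if $G[X]$ is connected, and we identify components with their vertex sets. Two sets of vertices {\it touch} if they intersect or are joined by an edge. For $U\subseteq V$, a connected set is {\it $U$-big} if it contains more than $|U|/2$ vertices of~$U$. Any two $U$-big sets intersect.

A {\it colouring} of a set $Z\subseteq V$ makes each vertex of $Z$ white, yellow or black. It also names, for each yellow vertex, one of its neighbours in $G$ as its {\it partner}. It {\it satisfies} an edge of $G[Z]$ if both orderings $(u,v)$ of the end-vertices obey the following conditions:
\begin{description}
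\item[(C1)] if $u$ is white, then $v$ is yellow;
\item[(C2)] if $u$ is yellow, then $v$ is white if and only if $v$ is not the partner of $u$.
\end{description}
A colouring of $V$ is {\it valid} if it satisfies every edge. A set $W\subseteq V$ is {\it feasible} if it is independent and every vertex of $N(W)$ has exactly one neighbour outside~$W$. The next observation restates the colouring description from~\cite{LLMS18}.

\begin{observation}\label{o-col}
The PED-sets of $G$ are exactly the sets $E(G-W)$ with $W$ feasible. The feasible sets are exactly the sets of white vertices of valid colourings.
\end{observation}

\begin{proof}
Let $D$ be a PED-set, and let $W$ be the set of vertices incident with no edge of~$D$. Every edge outside $D$ has one end-vertex in $W$, and its other end-vertex is incident with exactly one edge of~$D$. So $D=E(G-W)$ and $W$ is feasible. Conversely, let $W$ be feasible. Every edge outside $E(G-W)$ joins $W$ to $N(W)$, so it is adjacent to exactly one edge of $G-W$.

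By (C1) and (C2), the white vertices of a valid colouring form a feasible set. Conversely, let $W$ be feasible. We colour $W$ white, $N(W)$ yellow and all other vertices black, and we let the partner of a yellow vertex be its neighbour outside~$W$. This colouring is valid. \qed
\end{proof}

To {\it colour-process} a colouring of a subset of $V$, we apply the following rules, in some fixed order, for as long as one of them applies:
\begin{description}
\item[(R1)] if an uncoloured vertex $v$ has a yellow neighbour whose partner is not $v$, then colour $v$ white;
\item[(R2)] if an uncoloured vertex $v$ has two black neighbours, then colour $v$ black.
\end{description}
This takes polynomial time.

Now fix a valid colouring $\varphi$, and let all colours refer to~$\varphi$. A set $Z\subseteq V$ is {\it closed} if no white vertex outside $Z$ has a neighbour in $Z$, and no vertex outside $Z$ has two black neighbours in~$Z$. The set $V$ is closed, and so is every intersection of closed sets. Hence every $Q\subseteq V$ has a smallest closed superset, its {\it closure} $\cl(Q)$. If $Q\subseteq Q'$, then $\cl(Q)\subseteq\cl(Q')$.

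\begin{lemma}\label{l-process}
For every $Q\subseteq V$, colour-processing $\varphi|_Q$ yields $\varphi|_{\cl(Q)}$.
\end{lemma}

\begin{proof}
Suppose that the current colouring is $\varphi|_Z$ with $Q\subseteq Z\subseteq\cl(Q)$. If (R1) applies to $v$, then $v$ is white by (C2). If (R2) applies to $v$, then $v$ is not white by (C1) and not yellow by (C2), so it is black. In both cases the rule agrees with $\varphi$, and $v\in\cl(Q)$.

Every neighbour of a white vertex $v$ is yellow and has a partner other than~$v$. So when no rule applies, $Z$ is closed, and thus $Z=\cl(Q)$. \qed
\end{proof}

The following lemma will allow us to forget old guesses.

\begin{lemma}\label{l-forget}
Let $Q,R\subseteq V$, and let $A$ be a component of $G-\cl(R)$. Every component of $G-\cl(Q\cup R)$ inside $A$ is also a component of $G-\cl((Q\cap A)\cup R)$.
\end{lemma}

\begin{proof}
Let $Z=\cl((Q\cap A)\cup R)$ and $Z'=Z\cup(V\setminus A)$. We have $N(A)\subseteq\cl(R)\subseteq Z$. A vertex outside $Z'$ lies in $A\setminus Z$, so all its neighbours in $Z'$ belong to~$Z$. As $Z$ is closed, so is~$Z'$. Since $Q\cup R\subseteq Z'$, we obtain $Z\subseteq\cl(Q\cup R)\subseteq Z'$. Hence $Z$ and $\cl(Q\cup R)$ contain the same vertices of $A$, and both contain $N(A)$. \qed
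\end{proof}

We use two classical theorems. A family ${\cal R}$ of sets {\it shatters} a set $X$ if every subset of $X$ equals $R\cap X$ for some $R\in{\cal R}$.

\begin{theorem}[minimax theorem~\cite{vN28}]\label{t-minimax}
For every finite real matrix and every real $\eps$, one of the following holds. Either there is a probability distribution on the rows under which every column has expectation at most $\eps$, or there is one on the columns under which every row has expectation greater than~$\eps$.
\end{theorem}

\begin{theorem}[$\eps$-net theorem~\cite{HW87}, see also~\cite{Ma02}]\label{t-net}
For all $d\geq 1$ and $\delta>0$ there is an integer $\nu(d,\delta)$ with the following property. Let ${\cal R}$ be a family of subsets of a finite set $Y$ that shatters no set of size~$d$. Let $\mu$ assign non-negative weights of sum at most~$1$ to the elements of~$Y$. Then some subset of $Y$ of size at most $\nu(d,\delta)$ intersects every $R\in{\cal R}$ with $\mu(R)\geq\delta$.
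\end{theorem}

Our last tool is a version of the path argument of Gy\'arf\'as~\cite{Gy87}. It is not new: separator theorems of this kind are proved in~\cite{BMNP25,CCLMS25}. We give a short proof of the case we need, choosing subpaths as Bourneuf et al.~\cite{BMNP25} do.

\begin{lemma}\label{l-gyarfas}
Let $G$ be an $\{sS_t,sT_t\}$-free graph and $U\subseteq V(G)$. There is a set $X$ of at most $6s(t+1)$ vertices such that $G-N[X]$ has no $U$-big component.
\end{lemma}

\begin{proof}
We write big for $U$-big. Take a maximal collection of pairwise non-touching sets that each induce $S_t$ or $T_t$, and let $X_1$ be its union. Then $|X_1|\leq(2s-2)(3t+3)$, and $G'=G-N[X_1]$ is $\{S_t,T_t\}$-free. From now on we work in~$G'$. It suffices to find a set $X_2$ of at most $3t+2$ vertices such that $G'-N[X_2]$ has no big component. We may assume that $G'$ has a big component.

Call an induced path $v_1\cdots v_m$ {\it admissible} if $G'-N[\{v_1,\ldots,v_{m-1}\}]$ has a big component $C$ and $v_m\in N[C]$. Each vertex of the big component of $G'$ forms an admissible path. Choose a longest admissible path, with its component~$C$.

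We claim that $G'-N[\{v_1,\ldots,v_m\}]$ has no big component. Such a component $C'$ would be a proper subset of $C$, so some $v\in C\setminus C'$ would have a neighbour in~$C'$. Then $v\in N[v_m]$ and $v\neq v_m$, so $v_1\cdots v_mv$ would be a longer admissible path. This proves the claim. If $m\leq 3t+2$, we can thus take $X_2=\{v_1,\ldots,v_m\}$.

Now let $m\geq 3t+3$. Put $M=\{v_{t+1},\ldots,v_{m-2t-2}\}$, and let $X_2$ consist of the other $3t+2$ vertices of the path. Suppose that $G'-N[X_2]$ has a big component~$C^*$. Then $C^*$ intersects $C$, and by the claim it intersects $N[M]$. Hence $K=M\cup C^*\cup C\cup\{v_m\}$ is connected. Consider the three $t$-vertex paths
\[
L_1=v_t\cdots v_1,\qquad L_2=v_{m-2t-1}\cdots v_{m-t-2},\qquad L_3=v_{m-1}\cdots v_{m-t}.
\]
They are pairwise non-touching and do not touch $C\cup C^*$. So each of them is disjoint from $K$ and is joined to $K$ by exactly one edge, at its first vertex.

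Consider the subgraph induced by $K$ and these paths, and let $z_i$ be the last vertex of~$L_i$. In this subgraph, let $P$ be a shortest path from $z_1$ to $z_2$, and let $P'$ be a shortest path from $z_3$ to a vertex $u$ with a neighbour on~$P$. Then $P$ contains $L_1$ and $L_2$, while $P'$ contains $L_3$ and is disjoint from~$P$. Only $u$ has neighbours on $P$ among the vertices of $P'$, and these neighbours lie in~$K$.

If $u$ has exactly one neighbour on $P$, then this neighbour is the centre of an induced~$S_t$. Otherwise $u\in K$. Let $p$ and $p'$ be the first and last neighbours of $u$ on~$P$. If they are adjacent, then $upp'$ is the triangle of an induced~$T_t$. If not, then $u$ is the centre of an induced~$S_t$. Each case is a contradiction. \qed
\end{proof}

\section{Polynomial-Time Results}\label{s-poly}

Fix $s,t\geq 1$, and let $h=s(3t+1)$ be the number of vertices of~$sS_t$. Let $G=(V,E)$ be an $\{sS_t,sT_t\}$-free graph with a valid colouring~$\varphi$. Let $W$ and $Y$ be its sets of white and yellow vertices. Colours and closures refer to~$\varphi$. We first prove that the closure of a bounded number of vertices is a balanced separator. This is an existence statement, and the algorithm will not need to know~$\varphi$.

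A {\it test} is a subset of $V$ of one of the following types:
\begin{enumerate}
\item a set of at most two vertices;
\item a set $N(y)\cap W$, where $y$ is yellow;
\item a set $N(b)\cap N(b')$, where $b$ and $b'$ are distinct black vertices.
\end{enumerate}
If a set is a test in several ways, we fix one of its descriptions. Each test lies in the closure of at most two vertices. We show that something similar holds for any mixture of tests.

\begin{lemma}\label{l-heavy}
For every $\delta>0$ there is an integer $p(\delta)$, depending only on $s$, $t$ and $\delta$, with the following property. For every probability distribution on the tests, there is a set $Q$ of at most $p(\delta)$ vertices whose closure contains every vertex that lies in the random test with probability at least~$\delta$.
\end{lemma}

\begin{proof}
Call a vertex $u$ {\it $i$-heavy} if, with probability at least $\delta/3$, the random test has type $i$ and contains~$u$. Every vertex that we must cover is $i$-heavy for some $i\in\{1,2,3\}$. For each $i$ we find a set $Q_i$ of bounded size whose closure contains all $i$-heavy vertices. Then $Q=Q_1\cup Q_2\cup Q_3$ is as required.

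\medskip
\noindent
{\bf Case 1.} $i=1$.\\
A test of type~1 has at most two vertices, so at most $6/\delta$ vertices are $1$-heavy. We let $Q_1$ be the set of these vertices.

\medskip
\noindent
{\bf Case 2.} $i=2$.\\
We first show that the family ${\cal R}=\{N(u)\mid u\in W\}$ of subsets of $Y$ shatters no set of size~$2h$. Suppose that it does. By (C2), $G[Y]$ has maximum degree at most~$1$. So ${\cal R}$ shatters an independent set $Y'=\{y_a\mid a\in V(sS_t)\}$ of size~$h$. Let $(A,A')$ be a bipartition of~$sS_t$. For each $a\in A'$, choose $u_a\in W$ whose neighbours in $Y'$ are exactly $y_a$ and the vertices $y_c$ with $c$ adjacent to $a$ in~$sS_t$. The vertices $u_a$ are distinct, and $W$ is independent. Hence $\{y_c\mid c\in A\}\cup\{u_a\mid a\in A'\}$ induces $sS_t$, a contradiction.

For $y\in Y$, let $\mu(y)$ be the probability that the random test has type~2 and is described by~$y$. A $2$-heavy vertex $u$ is white and has $\mu(N(u))\geq\delta/3$. By Theorem~\ref{t-net}, some set $Q_2\subseteq Y$ of size at most $\nu(2h,\delta/3)$ contains a neighbour of every such~$u$. So all $2$-heavy vertices lie in $\cl(Q_2)$.

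\medskip
\noindent
{\bf Case 3.} $i=3$.\\
Every $3$-heavy vertex has two black neighbours and is therefore black. We start with $Q_3=\emptyset$ and proceed in rounds. In each round we add to $Q_3$ one $3$-heavy vertex outside $\cl(Q_3)$, and we stop when there is none.

Suppose that two vertices of a test $N(b)\cap N(b')$ have been added. Then $b$ and $b'$ each have two black neighbours in $Q_3$, so they lie in $\cl(Q_3)$. Hence the whole test lies in $\cl(Q_3)$, and no further vertex of it is added. Thus every test of type~3 contains at most two vertices of $Q_3$. It follows that $|Q_3|\cdot\delta/3\leq 2$, so there are at most $6/\delta$ rounds. \qed
\end{proof}

A random subset of $V$ is {\it $\eps$-spread} if it intersects each fixed test with probability at most~$\eps$.

\begin{lemma}\label{l-spread}
Let $\eps>0$, and let ${\cal F}$ be a family of subsets of $V$ of size at most~$t$. Then either there is a set $Q$ of at most $p(\eps/t)$ vertices such that $\cl(Q)$ intersects every member of ${\cal F}$, or there is an $\eps$-spread random member of~${\cal F}$.
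\end{lemma}

\begin{proof}
We may assume that ${\cal F}\neq\emptyset$. Consider the matrix with a row for each member of ${\cal F}$ and a column for each test, whose entry is $1$ if the two sets intersect and $0$ otherwise. The first outcome of Theorem~\ref{t-minimax} gives an $\eps$-spread random member. The second gives a random test that intersects each member with probability greater than~$\eps$. Then each member has a vertex that lies in this test with probability at least $\eps/t$, and we apply Lemma~\ref{l-heavy}. \qed
\end{proof}

\begin{lemma}\label{l-touch}
Let $0<\eps\leq 1$, and let $F$ and $F'$ be independently chosen $\eps$-spread random sets of size at most~$t$. Then $F$ and $F'$ touch with probability at most $6t^2\sqrt{\eps}$.
\end{lemma}

\begin{proof}
Every singleton is a test. For a yellow vertex $y$ with partner $y'$, the set $N[y]$ is the union of the two tests $\{y,y'\}$ and $N(y)\cap W$. So with probability at most $2t\eps$, the set $F'$ contains a vertex of $F$ or a neighbour of a yellow vertex of~$F$. The same holds with $F$ and $F'$ exchanged. If neither event occurs and the sets touch, then by (C1) they are joined by an edge with two black end-vertices.

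Fix an ordering of $V$, and let $F''$ be a copy of $F'$ that is independent of $(F,F')$. For $1\leq i\leq t$, let ${\cal E}'_i$ be the event that $F$ has an $i$-th vertex, and that this vertex is black and has a black neighbour in~$F'$. Define ${\cal E}''_i$ in the same way for~$F''$. Given $F$, these two events are independent and equally likely. By the Cauchy--Schwarz inequality,
\[
\Pr[{\cal E}'_i]^2\leq\Pr[{\cal E}'_i\cap{\cal E}''_i].
\]
If both events occur, then $F'$ intersects $F''$, or $F$ intersects one of the at most $t^2$ tests $N(b)\cap N(b')$ given by distinct black vertices $b\in F'$ and $b'\in F''$. Hence $\Pr[{\cal E}'_i]^2\leq t\eps+t^2\eps\leq 2t^2\eps$. Summing over $i$, we find that $F$ and $F'$ touch with probability at most $4t\eps+t^2\sqrt{2\eps}\leq 6t^2\sqrt{\eps}$. \qed
\end{proof}

We can now prove our structural result.

\begin{theorem}\label{t-sep}
There is an integer $k$, depending only on $s$ and $t$, such that for every $U\subseteq V$ there is a set $R$ of at most $k$ vertices for which $G-\cl(R)$ has no $U$-big component.
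\end{theorem}

\begin{proof}
We set
\[
\eps=(12t^2h^2)^{-2},\qquad q=p(\eps/t),\qquad k=q+6s(t+1)(q+3).
\]
Suppose that the statement fails for~$U$. Then for every set $Q$ of at most $k$ vertices, $G-\cl(Q)$ has a unique $U$-big component $C(Q)$. If $Q\subseteq Q'$ and $|Q'|\leq k$, then $C(Q')\subseteq C(Q)$.

We call a vertex a {\it hub} if it has a neighbour in $C(Q)$ for every set $Q$ of at most $q+2$ vertices. Let $x$ and $x'$ be hubs, not necessarily distinct. A {\it link from $x$ to $x'$} is an induced path $v_1\cdots v_\ell$ in $G-\{x,x'\}$, with $1\leq\ell\leq t$, such that
\begin{itemize}
\item $v_1$ is the only neighbour of $x$ on the path; and
\item if $\ell<t$, then $v_\ell$ is the only neighbour of $x'$ on the path.
\end{itemize}

\begin{nclaim}\label{c-link}
For all hubs $x$ and $x'$, there is a random link from $x$ to $x'$ whose vertex set is $\eps$-spread.
\end{nclaim}

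\begin{claimproof}
Let $|Q|\leq q$. Both hubs have a neighbour in $C=C(Q\cup\{x,x'\})$. Take a shortest path in $G[C]$ from a neighbour of $x$ to a neighbour of~$x'$. If it has more than $t$ vertices, keep only the first~$t$. This gives a link that avoids $\cl(Q)$. So the first outcome of Lemma~\ref{l-spread} fails for the family of vertex sets of links from $x$ to $x'$, and the second one holds.
\end{claimproof}

\begin{nclaim}\label{c-hub}
There is a set $Q_0$ of at most $q$ vertices such that $\cl(Q_0)$ contains every hub.
\end{nclaim}

\begin{claimproof}
Suppose not. By Lemma~\ref{l-spread}, there is a random hub $x$ such that $\{x\}$ is $\eps$-spread. We use it to find an induced~$sS_t$.

Orient the edges of $sS_t$ away from the centres. For each vertex $a$ of $sS_t$, choose an independent copy $x_a$ of~$x$. Then, independently for each arc $ab$, choose a link $L_{ab}$ from $x_a$ to $x_b$ as in Claim~\ref{c-link}, using one fixed distribution for each ordered pair of hubs. Consider the following pairs:
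\begin{itemize}
\item $\{x_a\}$ and $\{x_b\}$, for distinct vertices $a$ and $b$;
\item $L_e$ and $L_f$, for distinct arcs $e$ and $f$;
\item $\{x_c\}$ and $L_{ab}$, for an arc $ab$ and a vertex $c\notin\{a,b\}$.
\end{itemize}
The two sets of each pair are chosen independently and are $\eps$-spread. For the second kind this holds after conditioning on all chosen hubs, and for the third kind after conditioning on $x_a$ and~$x_b$. By Lemma~\ref{l-touch}, each pair touches with probability at most $6t^2\sqrt{\eps}=1/(2h^2)$. There are fewer than $2h^2$ pairs, so we can fix an outcome in which none of them touches.

For each directed path $a_0a_1\cdots a_t$ from a centre to a leaf of $sS_t$, list the vertices of
\[
x_{a_0},\ L_{a_0a_1},\ x_{a_1},\ L_{a_1a_2},\ \ldots,\ x_{a_t}
\]
in this order, and keep the first $t+1$ of them. If a hub $x_{a_i}$ with $i\geq 1$ is kept, then the link before it has fewer than $t$ vertices. So $x_{a_i}$ is adjacent to the last vertex of that link and to no other vertex of it. Every kept hub is adjacent to the first vertex of the link after it and to no other vertex of it. Hence the kept vertices form an induced path with $t$ edges that starts at~$x_{a_0}$.

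By the choice of the outcome, the three paths from one centre together induce $S_t$, and the copies for different centres do not touch. So $G$ contains an induced $sS_t$, a contradiction.
\end{claimproof}

\noindent
We apply Lemma~\ref{l-gyarfas} to $G[C(Q_0)]$ and $U\cap C(Q_0)$. This gives a set $X\subseteq C(Q_0)$ of at most $6s(t+1)$ vertices such that $C(Q_0)\setminus N[X]$ contains no $U$-big set. By Claim~\ref{c-hub}, no vertex of $X$ is a hub. So for each $x\in X$ there is a set $Q_x$ of at most $q+2$ vertices such that $x$ has no neighbour in $C(Q_x)$. Let
\[
Q=Q_0\cup X\cup\bigcup_{x\in X}Q_x .
\]
Then $|Q|\leq k$. The set $C(Q)$ is disjoint from $X$, and it lies in $C(Q_0)$ and in every $C(Q_x)$. So it is a $U$-big subset of $C(Q_0)\setminus N[X]$, a contradiction. \qed
\end{proof}

If ${\cal H}$ contains a graph from ${\cal S}$ and a graph from ${\cal T}$, then there are $s$ and $t$ such that all ${\cal H}$-free graphs are $\{sS_t,sT_t\}$-free. The next theorem therefore gives the first part of Theorem~\ref{t-finite}.

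\begin{theorem}\label{t-alg}
For all $s,t\geq 1$, a PED-set of minimum weight in an $\{sS_t,sT_t\}$-free graph can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ be such a graph, with $n$ vertices and edge weights~$w$. Let $\omega(v)$ be the total weight of the edges incident with~$v$. A feasible set $W$ is independent, so $E(G-W)$ has weight $w(E)-\omega(W)$. The {\it value} of a colouring on a set $C$ is the sum of $\omega(v)$ over its white vertices $v\in C$. By Observation~\ref{o-col}, it suffices to find a valid colouring of maximum value on~$V$.

Let $k$ be the constant from Theorem~\ref{t-sep}. We enumerate all $O(n^{6k+6})$ colourings of sets of at most $3k+3$ vertices, including the empty one, and colour-process each of them. We discard a result if it fails to satisfy some edge with two coloured end-vertices. Let ${\cal A}$ be the set of remaining results.

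A {\it subproblem} is a pair $(C,\beta)$ such that, for some $\alpha\in{\cal A}$, the set $C$ is a component of the subgraph induced by the vertices that $\alpha$ leaves uncoloured, and $\beta=\alpha|_{N(C)}$. There are at most $n|{\cal A}|$ subproblems. A {\it solution} of $(C,\beta)$ is a colouring of $N[C]$ that extends $\beta$ and satisfies every edge with an end-vertex in~$C$.

A colouring $\gamma\in{\cal A}$ is a {\it move} for $(C,\beta)$ if it extends $\beta$ and colours at least one vertex of~$C$. Let ${\cal C}(\gamma)$ be the set of components of the subgraph induced by the vertices of $C$ that $\gamma$ leaves uncoloured. As $\gamma$ colours $N(C)$, each $C'\in{\cal C}(\gamma)$ gives a subproblem $(C',\gamma|_{N(C')})$ with $|C'|<|C|$. In order of increasing $|C|$, we compute
\[
f(C,\beta)=\max_{\gamma}\Big(\mbox{value of $\gamma$ on $C$}\;+\sum_{C'\in{\cal C}(\gamma)}f\big(C',\gamma|_{N(C')}\big)\Big),
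\]
where $\gamma$ ranges over all moves for $(C,\beta)$, and $\max\emptyset=-\infty$. This takes polynomial time.

\begin{nclaim}\label{c-sound}
If $f(C,\beta)$ is finite, then $(C,\beta)$ has a solution of value $f(C,\beta)$ on~$C$.
\end{nclaim}

\begin{claimproof}
We use induction on $|C|$. Take a move $\gamma$ that attains the maximum, and combine its restriction to $N[C]$ with the solutions for the sets in ${\cal C}(\gamma)$. These sets do not touch each other, so the colourings agree wherever they overlap. Consider an edge with an end-vertex in~$C$. If it has an end-vertex in some $C'\in{\cal C}(\gamma)$, then the solution for $C'$ satisfies it. Otherwise $\gamma$ colours both its end-vertices, and $\gamma$ satisfies it because $\gamma\in{\cal A}$.
\end{claimproof}

\noindent
Let $\varphi$ be a valid colouring of maximum value, and take closures with respect to~$\varphi$. Call a set {\it good} if it is a component of $G-\cl(Q)$ for some set $Q$ of at most $2k+2$ vertices. By Lemma~\ref{l-process}, $(C,\varphi|_{N(C)})$ is a subproblem for every good set~$C$.

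\begin{nclaim}\label{c-complete}
If $C$ is good, then $f(C,\varphi|_{N(C)})$ is at least the value of $\varphi$ on~$C$.
\end{nclaim}

\begin{claimproof}
Again we use induction on $|C|$. Let $C$ be a component of $G-\cl(Q)$, where $|Q|\leq 2k+2$. Apply Theorem~\ref{t-sep} with $U=Q$, and add one vertex of $C$ to the resulting set. We obtain a set $R$ of at most $k+1$ vertices that intersects $C$, such that every component of $G-\cl(R)$ contains at most $k+1$ vertices of~$Q$.

Let $\gamma=\varphi|_{\cl(Q\cup R)}$. As $|Q\cup R|\leq 3k+3$, Lemma~\ref{l-process} shows that $\gamma\in{\cal A}$. So $\gamma$ is a move for $(C,\varphi|_{N(C)})$. Each $C'\in{\cal C}(\gamma)$ is a component of $G-\cl(Q\cup R)$ and lies in some component $A$ of $G-\cl(R)$. By Lemma~\ref{l-forget}, $C'$ is a component of $G-\cl((Q\cap A)\cup R)$. Since $|(Q\cap A)\cup R|\leq 2k+2$, the set $C'$ is good. The claim follows by applying the induction hypothesis to each~$C'$.
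\end{claimproof}

\noindent
As $\cl(\emptyset)=\emptyset$, every component of $G$ is good. By Claims~\ref{c-sound} and~\ref{c-complete}, the solutions for the components of $G$ together form a valid colouring of maximum value. We recover them by storing a best move for each subproblem. \qed
\end{proof}

\section{NP-Completeness Results}\label{s-np}

We now prove the second part of Theorem~\ref{t-finite}. Membership in \NP{} is immediate.

\begin{theorem}\label{t-hard}
Let ${\cal H}$ be a finite set of graphs with ${\cal H}\cap{\cal S}=\emptyset$ or ${\cal H}\cap{\cal T}=\emptyset$. Then \wped{} is \NP-complete for ${\cal H}$-free graphs, even if the maximum degree is~$3$ and all weights are $0$ or~$1$.
\end{theorem}

\begin{proof}
We reduce from {\sc Vertex Cover}, which is \NP-complete for cubic graphs~\cite{Mo01}. Let $\Gamma$ be a cubic graph whose smallest vertex cover has size~$\tau$. For every $X\subseteq V(\Gamma)$ we have
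\begin{equation}\label{e-vc}
|X|+|E(\Gamma-X)|\geq\tau .
\end{equation}
Fix $m\geq 3$ such that every graph in ${\cal H}$ has at most $m$ vertices. We build, in polynomial time, an ${\cal H}$-free graph $G$ in which the minimum weight of a PED-set is~$\tau$.

Each edge of $\Gamma$ becomes a path, called a {\it thread}, whose inner vertices have degree~$2$. We describe PED-sets as $D=E(G-W)$, using Observation~\ref{o-col}, and call the vertices of $W$ white. If $W$ is feasible, then
\begin{itemize}
\item[$(*)$] any two white vertices of a thread are at distance at least~$3$ along it.
\end{itemize}
Conversely, if $(*)$ holds, then every inner vertex with a white neighbour has exactly one non-white neighbour.

\medskip
\noindent
{\bf Case 1.} ${\cal H}\cap{\cal S}=\emptyset$.\\
Replace each edge $uv$ of $\Gamma$ by a thread $p_0p_1\cdots p_{3m+2}$ with $p_0=u$ and $p_{3m+2}=v$. Give weight~$1$ to the edges $p_{3i-1}p_{3i}$ for $1\leq i\leq m$. This set of edges does not depend on the direction of the thread. For each $u\in V(\Gamma)$, also give weight~$1$ to one edge $e_u$ of $G$ incident with~$u$. All other edges have weight~$0$. A connected set of at most $m$ vertices contains at most one vertex of~$\Gamma$. So every induced subgraph of $G$ on at most $m$ vertices lies in ${\cal S}$, and $G$ is ${\cal H}$-free.

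Let $X$ be a vertex cover of $\Gamma$. Direct every thread so that $p_{3m+2}\in X$. Let $W$ consist of $V(\Gamma)\setminus X$ and the vertices $p_3,p_6,\ldots,p_{3m}$ of all threads. Then $(*)$ holds and no vertex of $X$ has a white neighbour, so $W$ is feasible. The edges of weight~$1$ in $D$ are the edges $e_u$ with $u\in X$. Hence $D$ has weight~$|X|$.

Conversely, let $W$ be feasible and put $X=V(\Gamma)\setminus W$. We assign an edge of $D$ of weight~$1$ to each vertex of $X$ and each edge of $\Gamma-X$.
\begin{itemize}
\item Let $u\in X$, and write $e_u=p_0p_1$ with $p_0=u$. If $p_1$ is not white, we assign $e_u$ to~$u$. Otherwise $p_2p_3\in D$ by $(*)$, and we assign this edge to~$u$.
\item Let $uv\in E(\Gamma-X)$, so both ends of its thread are white. If every edge $p_{3i-1}p_{3i}$ had a white end-vertex, then $(*)$ would force $p_3,p_6,\ldots,p_{3m}$ to be white in turn. As $p_{3m+2}$ is white, this contradicts~$(*)$. So one of these edges lies in $D$, and we assign it to~$uv$.
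\end{itemize}
The assigned edges are distinct. By~(\ref{e-vc}), $D$ has weight at least~$\tau$.

\medskip
\noindent
{\bf Case 2.} ${\cal H}\cap{\cal T}=\emptyset$.\\
Replace each vertex $u$ of $\Gamma$ by a triangle $\Delta_u$. Replace each edge $uv$ by a thread $p_0p_1\cdots p_{3m}$ with $p_0\in\Delta_u$ and $p_{3m}\in\Delta_v$, so that every triangle vertex is an end of exactly one thread. Give weight~$1$ to the edges $p_{3i-2}p_{3i-1}$ for $1\leq i\leq m$, and weight~$0$ to all other edges. Again the direction of a thread does not matter. A connected set of at most $m$ vertices intersects at most one triangle. So every induced subgraph of $G$ on at most $m$ vertices lies in ${\cal T}$, and $G$ is ${\cal H}$-free.

Let $X$ be a vertex cover of $\Gamma$. For each $u\in X$, make one vertex of $\Delta_u$ white. Direct the thread of each edge $uv$ so that $p_0\in\Delta_u$ with $u\in X$, and make the following inner vertices white:
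\begin{itemize}
\item $p_1$, unless $p_0$ is white;
\item $p_{3i-2}$ for $2\leq i\leq m-1$;
\item $p_{3m-2}$ if $v\notin X$, and $p_{3m-1}$ if $v\in X$ and $p_{3m}$ is not white.
\end{itemize}
Then $(*)$ holds. If $u\in X$, each of the two non-white vertices of $\Delta_u$ has the other as its only non-white neighbour. If $u\notin X$, no vertex of $\Delta_u$ has a white neighbour. So the white vertices form a feasible set. An edge of weight~$1$ lies in $D$ exactly if it is the second edge of a thread, counted from a white triangle vertex. Hence $D$ has weight~$|X|$.

Conversely, let $W$ be feasible, and let $X$ be the set of vertices $u$ for which $\Delta_u$ has a white vertex. Again we assign edges of $D$ of weight~$1$.
\begin{itemize}
\item Let $u\in X$, and let $p_0$ be the white vertex of $\Delta_u$. By $(*)$, the edge $p_1p_2$ of its thread lies in $D$, and we assign it to~$u$.
\item Let $uv\in E(\Gamma-X)$. Each end of its thread has two non-white neighbours and hence no white neighbour. So $p_1$ and $p_{3m-1}$ are not white. If every edge $p_{3i-2}p_{3i-1}$ had a white end-vertex, then $(*)$ would force $p_2,p_5,\ldots,p_{3m-1}$ to be white in turn, a contradiction. So one of these edges lies in $D$, and we assign it to~$uv$.
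\end{itemize}
The assigned edges are distinct. By~(\ref{e-vc}), $D$ has weight at least~$\tau$. \qed
\end{proof}

\section{Conclusions}\label{s-con}

We determined the complexity of \ped{} on $H$-free graphs for every graph $H$, and that of its weighted version on ${\cal H}$-free graphs for every finite set~${\cal H}$. Three questions remain.

First, what is the classification of the unweighted problem for finite sets~${\cal H}$? Theorem~\ref{t-alg} applies to it, but the reductions of Section~\ref{s-np} use weights. There may therefore be further polynomial-time cases.

Second, can PED-sets be counted in polynomial time in $P_r$-free graphs for every~$r$? This is known for $r\leq 6$~\cite{GLV25}; see~\cite{GLMV26} for further counting results. Our algorithm may build the same colouring from different moves, so it does not count.

Third, the degree of our polynomial grows with $s$ and $t$, and we did not try to optimize it. Can \ped{} be solved on $n$-vertex $P_r$-free graphs in time $g(r)\cdot n^{O(1)}$ for some function~$g$?

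\end{document}
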